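\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Add}{Add}
\newcommand{\ZFC}{\textsf{\textup{ZFC}}}
\newcommand{\GCH}{\textsf{\textup{GCH}}}
\newcommand{\SCH}{\textsf{\textup{SCH}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\dn}{{\downarrow}}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title[Distributive Laws and Woodin Cardinals]{Solovay's Problem on Distributive Laws and Woodin Cardinals}
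\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solovay's problem asks which cardinals can be the least $\kappa$ for which a complete Boolean algebra fails to be $(\lambda,\kappa)$-distributive. Namba, Bukovsk\'y and Prikry settled the case $\lambda=\omega$. We solve the problem for all $\lambda$ from Woodin cardinals: apart from $2$, the possible values are exactly the $\lambda$-strong limits that are regular or have cofinality at most $\lambda$. From a proper class of Woodin cardinals we also determine all implications between sets of two-parameter distributive laws.

We then show that a Woodin cardinal is necessary in the case studied by Dobrinen, Hathaway and Prikry and by Levine and Mildenberger. If the singular cardinals hypothesis holds and there is no inner model with a Woodin cardinal, then distributivity cannot fail first at a singular cardinal of uncountable cofinality. In particular, $\GCH$ together with a first failure at $(\omega_1,\aleph_{\omega_1})$ is equiconsistent with a Woodin cardinal. The assumption on cardinal arithmetic cannot be omitted.
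\end{abstract}

\maketitle

\section{Introduction and Background}

A complete Boolean algebra is $(\lambda,\kappa)$-distributive when forcing with it adds no function from $\lambda$ to $\kappa$. For fixed $\lambda$ these laws grow stronger with $\kappa$. We call an algebra a \emph{$(\lambda,\kappa)$-witness} if $\kappa$ is the least cardinal for which the law fails. In the late 1960s Solovay asked when an $(\omega,\kappa)$-witness exists. Namba \cite{Namba} and Bukovsk\'y \cite{Bukovsky} constructed witnesses for regular $\kappa$, and Prikry constructed them for $\kappa$ of countable cofinality. Their perfect tree forcings answer the question in $\ZFC$. Dobrinen, Hathaway and Prikry \cite{DHP} took up the problem for uncountable $\lambda$. Levine and Mildenberger \cite{LM} studied the case where $\kappa$ is singular of cofinality $\lambda>\omega$. They showed that Prikry's forcing and many of its relatives are not witnesses there, and left open whether anything is.

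We show that witnesses exist in every case allowed by the elementary rules, provided that there are Woodin cardinals. We also show that under $\GCH$ no smaller large cardinal hypothesis suffices in the case considered in \cite{LM}.

\begin{maintheorem}
Let $\lambda$ be an infinite cardinal and let $\kappa>2$ be a cardinal.
\begin{enumerate}
\item Suppose that there is a Woodin cardinal above $\lambda$ and $\kappa$. Then there is a $(\lambda,\kappa)$-witness if and only if $\nu^\lambda<\kappa$ for all $\nu<\kappa$ and either $\kappa$ is regular or $\cf(\kappa)\le\lambda$.
\item Suppose that $\omega<\cf(\kappa)<\kappa$ and that $\mu^{\cf(\mu)}=\mu^+$ for stationarily many $\mu<\kappa$. If there is a $(\lambda,\kappa)$-witness, then there is an inner model with a Woodin cardinal.
\end{enumerate}
Consequently, $\ZFC+\GCH+{}$``there is an $(\omega_1,\aleph_{\omega_1})$-witness'' is equiconsistent with $\ZFC+{}$``there is a Woodin cardinal''.
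\end{maintheorem}

For regular $\kappa$, part (1) is a well-known property of Woodin's stationary tower \cite{Larson}, and our proof of the general case is a short application of the same forcing. Adolf, Apter and Koepke \cite{AAK} singularize successor cardinals by other methods. At countable cofinality, one measurable cardinal suffices for the consistency of adding a subset of $\aleph_\omega$ without adding bounded subsets, and Gitik and Golshani \cite{GG} obtain such an extension that is minimal and preserves cofinalities. Part (2) shows that uncountable cofinality is very different.

Part (2) takes most of the work. It is an analog for distributivity of Silver's theorem \cite{Silver}. If the witness preserves $\kappa$, then Silver's argument and weak covering are enough (see Remark~\ref{collapse}). But a witness is allowed to collapse $\kappa$ to $\lambda^+$, as Prikry's forcing does under $\GCH$ \cite{DHP}, and then that argument gives no contradiction. We prove instead that every witness is bounding for a product of successors of singular cardinals. The proof uses scales derived from fine structure. These go back to Donder, Jensen and L.~Stanley \cite{DJS}, and Adolf and Ben-Neria \cite{ABN} established their tree-likeness and continuity in extender models. Gitik, Schindler and Shelah \cite{GSS} applied core model theory to the same products, and Lemma~\ref{scales} is close to their work. The new step is a closing-off argument that bounds an arbitrary function in the extension by a coherent system of mice.

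The rest of this section collects the background. In Section~\ref{tower-sec} we prove part (1) and classify the implications between distributive laws. Section~\ref{levels-sec} contains the fine structure, and Section~\ref{lower-sec} contains the bounding theorem and part (2). In Section~\ref{sch-sec} we show that the arithmetic hypothesis in part (2) is needed.

\subsection{Distributive Laws}

In a pair $(\lambda,\kappa)$, the first entry is an infinite cardinal and the second is a cardinal $\ge2$. An infinite cardinal $\kappa$ is a \emph{$\lambda$-strong limit} if $\nu^\lambda<\kappa$ for all $\nu<\kappa$. Generic extensions are by set forcing, and cardinal arithmetic is computed in the ground model $V$.

\begin{definition}
A generic extension $W$ \emph{satisfies $D(\lambda,\kappa)$} if every function from $\lambda$ to $\kappa$ in $W$ belongs to $V$. We write $(\lambda,\kappa)\preceq(\mu,\nu)$ if $\lambda\le\mu$ and $\kappa\le\nu^\mu$.
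\end{definition}

Thus an algebra is $(\lambda,\kappa)$-distributive if and only if it forces $D(\lambda,\kappa)$. The following rules are elementary, and for $\lambda=\omega$ the resulting restrictions on witnesses are in \cite{Namba}.

\begin{lemma}\label{rules}
The following hold for every generic extension.
\begin{enumerate}
\item If $(\lambda,\kappa)\preceq(\mu,\nu)$, then $D(\mu,\nu)$ implies $D(\lambda,\kappa)$.
\item If $\lambda<\cf(\kappa)<\kappa$ and $D(\lambda,\nu)$ holds for all $\nu<\kappa$, then $D(\lambda,\kappa)$ holds.
\item If $\kappa$ is a singular $\lambda$-strong limit, $D(\lambda,\nu)$ holds for all $\nu<\kappa$, and $D(\cf(\kappa),\kappa)$ holds, then $D(\lambda,\kappa)$ holds.
\item If $\lambda$ is singular and $D(\tau,\kappa^{<\lambda})$ holds for all $\tau<\lambda$, then $D(\lambda,\kappa)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), view a function $\lambda\to{}^\mu\nu$ as a function $\lambda\times\mu\to\nu$. For the other parts let $f\colon\lambda\to\kappa$ be in the extension. In (2) and (3) fix a cofinal sequence $\langle\kappa_\alpha\mid\alpha<\cf(\kappa)\rangle\in V$.

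In (2), the map sending $\xi$ to the least $\alpha$ with $f(\xi)<\kappa_\alpha$ is in $V$, and is therefore bounded. So $f$ is bounded in $\kappa$, and $f\in V$. In (3), the truncations $\min(f,\kappa_\alpha)$ all belong to one ground model set of size $\kappa$, so the sequence of truncations is in $V$. In (4), the proper initial segments of $f$ belong to $({}^{<\lambda}\kappa)^V$, and we apply $D(\cf(\lambda),\kappa^{<\lambda})$ to a cofinal sequence of them.
\end{proof}

\begin{corollary}\label{necessary}
If $\kappa>2$ and $B$ is a $(\lambda,\kappa)$-witness, then $\kappa$ is a $\lambda$-strong limit. If moreover $\kappa$ is singular, then $\cf(\kappa)\le\lambda$ and $B$ is also a $(\cf(\kappa),\kappa)$-witness.
\end{corollary}

\begin{remark}
If there is no inner model with a measurable cardinal, then there are no witnesses with $\lambda>\omega$ and $\kappa>2$. Indeed, $D(\lambda,2)$ implies that cardinals $\le\lambda^+$ are preserved. By the Dodd--Jensen covering lemma \cite{DJ}, every $\lambda$-sequence of ordinals in the extension then takes its values in a ground model set of size $\lambda$, and so belongs to $V$.
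\end{remark}

\subsection{The Stationary Tower and Exact Upper Bounds}

A nonempty set $a$ is \emph{stationary} if for every $F\colon(\bigcup a)^{<\omega}\to\bigcup a$ some member of $a$ is closed under $F$. The conditions in the stationary tower $\mathbb P_{<\delta}$ are the stationary sets in $V_\delta$.

\begin{fact}[Woodin, see {\cite[Chapter 2]{Larson}}]\label{tower}
Let $\delta$ be a Woodin cardinal and let $G$ be $\mathbb P_{<\delta}$-generic. In $V[G]$ there is an elementary embedding $j\colon V\to M$ such that $M$ is transitive and closed under sequences of length less than $\delta$, and $j[\bigcup a]\in j(a)$ for every $a\in G$.
\end{fact}

Let $A$ be a set of ordinals with no last element. For ordinal-valued functions on $A$, we write $f<^*g$ if $f<g$ on a final segment of $A$. An upper bound $g$ of a $<^*$-increasing sequence is \emph{exact} if every $f<^*g$ is $<^*$ some member of the sequence.

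\begin{fact}[Shelah, see {\cite[Chapter 24]{Jech}}]\label{eub}
Every $<^*$-increasing sequence of ordinal-valued functions on $A$ whose length is a regular cardinal greater than $2^{|A|}$ has an exact upper bound.
\end{fact}

For a club $C\subseteq\kappa$, we let $\acc(C)$ be the set of its limit points below $\kappa$. If $\cf(\kappa)>\omega$, then every regressive function on a stationary subset of $\kappa$ is bounded below $\kappa$ on a stationary set. We refer to this as Fodor's lemma.

\subsection{The Core Model}\label{core-sec}

Our premice are those of \cite{MS,Outline}. As usual, projecta, hulls and embeddings of a type III premouse refer to its squash. Its height and its elements refer to the premouse itself.

If $N$ is $n$-sound, then $\Hull^N_{n+1}(X)$ denotes the $r\Sigma_{n+1}$ Skolem hull of $X$ together with the parameter $u_n(N)$, which records the earlier standard parameters and their solidity witnesses. By a \emph{near $n$-embedding} we mean an $r\Sigma_{n+1}$-elementary map that preserves $u_n$. We use the following basic facts without comment. Transitive collapses of such hulls, and well-founded direct limits under near $n$-embeddings, are $n$-sound premice, and the associated maps are near $n$-embeddings. Also, $n$-iterability pulls back along near $n$-embeddings.

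We say that $N$ is \emph{sound above $\nu$ at degree $n$} if $N$ is $n$-sound, $\nu\le\rho_n(N)$, and $N=\Hull^N_{n+1}(\nu\cup p)$ for a solid finite set $p$ of ordinals $\ge\nu$. In this case $\rho_{n+1}(N)\le\nu$ and $p=p_{n+1}(N)\setminus\nu$.

The next three facts assume that there is no inner model with a Woodin cardinal. Under this assumption no iterable active premouse has a Woodin cardinal, since iterating its top extender would produce such an inner model.

\begin{fact}[Jensen--Steel \cite{JS}]\label{core}
The core model $K$ is an iterable proper class premouse satisfying $\ZFC$. Every generic extension has the same core model, and again has no inner model with a Woodin cardinal. If $\mu$ is a singular cardinal, then $(\mu^+)^K=\mu^+$.
\end{fact}

\begin{fact}[Schindler {\cite[Section 3]{GSS}}, see also \cite{Toolbox,JS}]\label{stack}
Let $\nu\ge\aleph_2$ be a cardinal of $K$. Suppose that the premouse $N$ agrees with $K$ below $\nu$, is sound above $\nu$ at degree $n$, and is $n$-iterable. Then $N$ is an initial segment of $K$.
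\end{fact}

\begin{fact}[See {\cite[Section 2]{CMIP}} and {\cite[Section 6]{Outline}}]\label{reflect}
Suppose that the premouse $Q$ is sound above $\nu$ at degree $n$ and has no Woodin cardinals $\le\nu$. If every countable elementary substructure of $Q$ is $n$-iterable, then so is $Q$.
\end{fact}

The last fact is the usual reflection argument for $Q$-structures. The correct branch through a tree $\mathcal T$ is identified by a level of $L[\mathcal M(\mathcal T)]$, so a failure of iterability would pass to a countable hull.

\section{First Failures from a Woodin Cardinal}\label{tower-sec}

\subsection{The Solution to Solovay's Problem}

We isolate the laws that can fail without bringing down any weaker law.

\begin{definition}
A pair $(\lambda,\kappa)$ is \emph{basic} if $\lambda$ is regular and either $\kappa=2$ or $\kappa$ is a $\lambda$-strong limit with $\cf(\kappa)\in\{\lambda,\kappa\}$.
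\end{definition}

\begin{theorem}\label{realize}
Let $(\lambda,\kappa)$ be basic, and suppose that $\lambda,\kappa\le\theta<\delta$ where $\delta$ is a Woodin cardinal. Then there is a complete Boolean algebra $B$ such that for all $\mu,\nu\le\theta$,
\[
B\text{ is $(\mu,\nu)$-distributive}\iff(\lambda,\kappa)\not\preceq(\mu,\nu).
\]
\end{theorem}

\begin{proof}
If $\kappa=2$, take the completion of $\Add(\lambda,1)$. Otherwise let $\gamma=\kappa$ if $\kappa$ is regular, and $\gamma=\kappa^+$ if $\kappa$ is singular. In the singular case $\kappa^{<\lambda}=\kappa$. So in both cases $\gamma>\lambda$ is regular and $\tau^{<\lambda}<\gamma$ for all $\tau<\gamma$.

Let $H=H(\chi)$ for a regular $\chi$ with $\theta,\gamma<\chi<\delta$, and let
\[
a=\{X\prec H\mid X\cap\gamma\in\gamma,\ \cf(X\cap\gamma)=\lambda,\ {}^{<\lambda}X\subseteq X\}.
\]
This set is stationary and $\bigcup a=H$. To see this, let $F\colon H^{<\omega}\to H$ be given. Build an increasing chain $\langle X_i\mid i<\lambda\rangle$ of elementary submodels of size less than $\gamma$ that are closed under $F$, such that $X_{i+1}$ includes ${}^{<\lambda}X_i$ and $\sup(X_i\cap\gamma)+1$. The union of the chain is in $a$.

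Let $B$ be the completion of $\mathbb P_{<\delta}$ below $a$. Let $G$ be generic and let $j\colon V\to M$ be given by Fact~\ref{tower}. Since $j[H]\in j(a)$, the set $j[\gamma]$ is an ordinal below $j(\gamma)$. Hence $\gamma$ is the critical point of $j$. Moreover, $\gamma$ has cofinality $\lambda$ in $V[G]$, and $j[H]$ is closed under sequences of length less than $\lambda$ in $V[G]$.

Suppose that $\mu,\nu\le\theta$ and $(\lambda,\kappa)\not\preceq(\mu,\nu)$. We show that $D(\mu,\nu)$ holds. If $\mu<\lambda$ and $s\colon\mu\to\nu$ is in $V[G]$, then $j\circ s=j(t)$ for some $t\in H$. As $\mu<\gamma$, we have $j(t)=j\circ t$, so $s=t\in V$. Otherwise $\nu^\mu<\kappa$. Then $Y=({}^\mu\nu)^V$ has size less than $\gamma$ and $j$ fixes its members. So $Y=j(Y)=({}^\mu\nu)^{V[G]}$.

By Lemma~\ref{rules}(1), it remains to show that $D(\lambda,\kappa)$ fails. If $\kappa$ is regular, this holds because its cofinality has become $\lambda$. If $\kappa$ is singular, fix an injection $e\colon\gamma\to{}^\lambda\kappa$ in $V$, and let $x=j(e)(\gamma)$. Then $x$ is a function from $\lambda$ to $\kappa$. If $x$ were in $V$, we would have $j(x)=x$, so by elementarity $x=e(\xi)$ for some $\xi<\gamma$. But then $j(e)(\xi)=x=j(e)(\gamma)$, although $j(e)$ is injective.
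\end{proof}

Now we prove part (1) of the Main Theorem.

\begin{proof}
The conditions are necessary by Corollary~\ref{necessary}. Suppose that they hold. Let $\tau=\omega$ if $\kappa$ is regular, and $\tau=\cf(\kappa)$ otherwise. Then $(\tau,\kappa)$ is basic and $\tau\le\lambda<\kappa$. Apply Theorem~\ref{realize} to this pair with $\theta=\kappa$. For $\nu\le\kappa$, the resulting algebra is $(\lambda,\nu)$-distributive exactly when $\nu^\lambda<\kappa$, that is, when $\nu<\kappa$.
\end{proof}

If $\kappa$ is a strong limit, this algebra is $(\mu,2)$-distributive for all $\mu<\kappa$, so it adds no bounded subsets of $\kappa$.

\subsection{Implications Between Distributive Laws}

The same algebras show that the rules in Lemma~\ref{rules} are complete.

\begin{theorem}\label{complete}
Suppose that there is a proper class of Woodin cardinals. Let $\Gamma$ be a set of pairs and let $(\mu,\nu)$ be a pair. The following are equivalent:
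\begin{enumerate}
\item Every complete Boolean algebra that satisfies the distributive laws in $\Gamma$ is $(\mu,\nu)$-distributive.
\item Every basic pair $\preceq(\mu,\nu)$ is $\preceq$ some member of $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
If a basic pair violates (2), apply Theorem~\ref{realize} to it with $\theta$ above all the cardinals involved. The resulting algebra violates (1).

Conversely, suppose that $D(\mu,\nu)$ fails in some generic extension. By Lemma~\ref{rules}(1), it is enough to find a basic $(\lambda,\kappa)\preceq(\mu,\nu)$ for which $D(\lambda,\kappa)$ fails there. Among all failing pairs $\preceq(\mu,\nu)$, minimize first $\lambda$ and then $\kappa$. Since $\kappa^{<\lambda}\le\nu^\mu$, Lemma~\ref{rules}(4) shows that $\lambda$ is regular. If $\kappa>2$, then $\kappa$ is a $\lambda$-strong limit by part (1) of that lemma. If $\kappa$ is singular, then $\cf(\kappa)\le\lambda$ by part (2), and $D(\cf(\kappa),\kappa)$ fails by part (3). So $\cf(\kappa)=\lambda$ by minimality.
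\end{proof}

\section{Condensing the Levels of the Core Model}\label{levels-sec}

Throughout this section we assume that there is no inner model with a Woodin cardinal. The letters $\mu$, $\nu$ and $\kappa$ denote limit cardinals of $K$ above $\aleph_2$. They need not be cardinals of the surrounding universe. ``Almost all $\mu<\nu$'' means all such $\mu$ in some interval $(\gamma,\nu)$ with $\gamma<\nu$.

\subsection{The Condensation Maps}

Let $\cL_\nu$ be the set of initial segments $N$ of $K$ of height greater than $\nu$ such that $\rho_\omega(N)=\nu$. For $N\in\cL_\nu$ let $P(N)=\mathcal P(\nu)\cap N$. The relation $\lhd$ of being a proper initial segment well-orders $\cL_\nu$ in type $(\nu^+)^K$, and $N\lhd N'$ if and only if $P(N)\subsetneq P(N')$. Above $\nu$, new subsets of $\nu$ are constructed only over members of $\cL_\nu$. Hence if $Q$ is the supremum in $\cL_\nu$ of a chain with no last element, then $P(Q)$ is the union of the sets $P(N)$ for $N$ in the chain.

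\begin{definition}\label{good}
Let $N\in\cL_\nu$ and $\mu<\nu$.
\begin{enumerate}
\item $N$ is \emph{ordinary} if $\rho_0(N)>\nu$. In this case fix $n$ with $\rho_{n+1}(N)=\nu<\rho_n(N)$, and let
\[
H^N(\mu)=\Hull^N_{n+1}(\mu\cup p_{n+1}(N)).
\]
We call $\mu$ \emph{good for $N$} if $H^N(\mu)$ contains the solidity witnesses for $p_{n+1}(N)$ and an ordinal in $[\nu,\rho_n(N))$. Then $N\dn\mu$ is the transitive collapse of $H^N(\mu)$.
\item Otherwise $N$ is \emph{exceptional}. This means that $N$ is of type III with squash $(K|\nu,F)$. We call $\mu$ \emph{good for $N$} if it is above the critical point of $F$. Then $N\dn\mu$ is the premouse with squash $(K|\mu,F\rest\mu)$.
\end{enumerate}
We also set $N\dn\nu=N$. For $\mu<\nu$, an assertion about $N\dn\mu$ includes the assertion that $\mu$ is good for $N$.
\end{definition}

The \emph{sections} of a set of ordinals $x$ are the sets $(x)_\xi=\{\zeta\mid\langle\xi,\zeta\rangle\in x\}$, where $\langle\cdot,\cdot\rangle$ is G\"odel's pairing function. We say that $x$ \emph{codes} $y$ if $y$ is obtained from $x$ by taking sections finitely many times. If $x\in P(N)$, then $P(N)$ contains every set that $x$ codes.

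\begin{lemma}\label{condense}
Let $N\in\cL_\nu$.
\begin{enumerate}
\item If $\mu$ is good for $N$, then $N\dn\mu\in\cL_\mu$. If also $\mu<\mu'<\nu$, then $(N\dn\mu')\dn\mu=N\dn\mu$.
\item If $x\in P(N)$, then $x\cap\mu\in P(N\dn\mu)$ for almost all $\mu<\nu$.
\item If $N\lhd N'\in\cL_\nu$, then $N\dn\mu\lhd N'\dn\mu$ for almost all $\mu<\nu$.
\item There are a limit ordinal $\eta$ and sets $x_i\in P(N)$ for $i<\eta$ with the following property. If $\mu$ is good for $N$ or $\mu=\nu$, then every $y\in P(N\dn\mu)$ is coded by $x_i\cap\mu$ for all sufficiently large $i<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1), (2) and (4) in two cases, and then deduce (3).

\medskip
\noindent\textbf{Case 1:} $N$ is ordinary. Let $n$ be as in Definition~\ref{good} and let $p=p_{n+1}(N)$. For good $\mu$, let $\sigma_\mu\colon N\dn\mu\to N$ be the inverse of the collapse. It is a near $n$-embedding and is the identity on $K|\mu$. So $N\dn\mu$ is $n$-iterable and agrees with $K$ below $\mu$. By goodness $\rho_n(N\dn\mu)>\mu$, and the preimages of the solidity witnesses for $p$ are the solidity witnesses for $\sigma_\mu^{-1}(p)$. Hence $N\dn\mu$ is sound above $\mu$ at degree $n$, and it is an initial segment of $K$ by Fact~\ref{stack}. Since $\mu$ is a cardinal of $K$, it follows that $N\dn\mu$ is an ordinary member of $\cL_\mu$ with the same $n$ and with standard parameter $\sigma_\mu^{-1}(p)$.

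If $\mu<\mu'<\nu$, then $\mu'$ is good for $N$ and $\sigma_{\mu'}$ maps $H^{N\dn\mu'}(\mu)$ onto $H^N(\mu)$. Thus $\mu$ is good for $N\dn\mu'$, and (1) follows.

By soundness $N$ is generated from $\nu\cup p$. So for $x\in P(N)$, almost all $\mu$ are good and satisfy $x\in H^N(\mu)$. For these $\mu$ we have $x\cap\mu=\sigma_\mu^{-1}(x)\cap\mu\in N\dn\mu$. This proves (2).

For (4), let $R$ be the $n$th reduct of $N$. This is an amenable structure of height $\rho_n(N)$ that contains every member of $P(N)$. Its $\Sigma_1$ Skolem function with parameter $p$ gives a partial map $h$ on $\nu$ such that $h[\mu]=H^N(\mu)\cap R$ for good $\mu$, and $h[\nu]=R$. By amenability, $R$ is the union of an increasing chain of transitive substructures $R_i\in R$ for $i<\eta$, where $\eta$ is a limit ordinal and $p\in R_0$. Let $h_i\in R$ be obtained by interpreting the $\Sigma_1$ definition of $h$ in $R_i$. Then $h$ is the increasing union of the $h_i$. Let
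\[
x_i=\{\langle\xi,\zeta\rangle\mid\xi,\zeta<\nu,\ \xi\in\dom(h_i),\ \zeta\in h_i(\xi)\}\in P(N).
\]
Let $y\in P(N\dn\mu)$, and read $\sigma_\nu$ as the identity. Since $\rho_n(N\dn\mu)>\mu$, we have $\sigma_\mu(y)\in R$. So $\sigma_\mu(y)=h(\xi)$ for some $\xi<\mu$. Then $y=h(\xi)\cap\mu=(x_i\cap\mu)_\xi$ as soon as $\xi\in\dom(h_i)$.

\medskip
\noindent\textbf{Case 2:} $N$ is exceptional. Let $\theta$ be the critical point of $F$, and work in $K$. For $\theta<\mu\le\nu$, let $j_\mu$ be the ultrapower map given by $F\rest\mu$, and let $j=j_\nu$.

The generators of $F$ are unbounded in every good $\mu$. Otherwise $F\rest\mu$ would be generated by an ordinal below $\mu$, so that $j_\mu(\theta)<\mu$. The factor map into the ultrapower by $F$ is the identity on $\mu$, so we would get $j(\theta)<\mu$, which is absurd. Since the cardinal $\mu$ does not index an extender, the initial segment condition now puts the trivial completion of $F\rest\mu$ on the sequence of $K$. This shows that $N\dn\mu$ is well defined and proves (1).

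For $\theta<\mu\le\nu$, coherence implies that $P(N\dn\mu)$ is the power set of $\mu$ in the ultrapower by $F\rest\mu$. Every element of this ultrapower has the form $j_\mu(g)(\xi)$ with $\xi<\mu$. Also $j_\mu(A)\cap\mu=j(A)\cap\mu$ for $A\subseteq\theta$. Therefore
\[
P(N\dn\mu)=\{(j(A)\cap\mu)_\xi\mid A\subseteq\theta,\ \xi<\mu\},
\]
and (2) follows. For $i<\theta^+$, choose $A_i\subseteq\theta$ whose sections include the first $i$ subsets of $\theta$, and let $x_i=j(A_i)\cap\nu$. If $A=(A_i)_\zeta$ with $\zeta<\theta$, then $j(A)\cap\mu=(x_i\cap\mu)_\zeta$. This proves (4).

\medskip
Finally we prove (3). Let $t\subseteq\nu$ be the natural code for the $r\Sigma_{n+1}$ theory of $N$ with parameters from $\nu\cup\{p,u_n(N)\}$ in Case 1, and for $F$ in Case 2. For good $\mu$, the set $t\cap\mu$ is the corresponding code for $N\dn\mu$, so it does not belong to $N\dn\mu$. But $t\in P(N')$, so by (2) we have $t\cap\mu\in N'\dn\mu$ for almost all $\mu$.
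\end{proof}

\subsection{Continuity and Direct Limits}

The sequences in the next two lemmas are not assumed to belong to $K$. We will apply both lemmas in a generic extension.

\begin{lemma}\label{continuity}
Let $\lambda>\cf(\nu)$ be regular. Suppose that $\langle N_\varepsilon\mid\varepsilon<\lambda\rangle$ is $\lhd$-increasing and has supremum $Q$ in $\cL_\nu$. Then for almost all $\mu<\nu$,
\[
P(Q\dn\mu)\subseteq\bigcup\{P(N_\varepsilon\dn\mu)\mid\varepsilon<\lambda\text{ and $\mu$ is good for }N_\varepsilon\}.
\]
\end{lemma}

\begin{proof}
Take $\langle x_i\mid i<\eta\rangle$ for $Q$ as in Lemma~\ref{condense}(4). Each $x_i$ belongs to some $N_{\varepsilon(i)}$. We have $\cf(\eta)\ge\lambda$, since otherwise a single $N_\varepsilon$ would contain cofinally many $x_i$ and hence every member of $P(Q)$.

By Lemma~\ref{condense}(2) there are $\gamma_i<\nu$ such that $x_i\cap\mu\in P(N_{\varepsilon(i)}\dn\mu)$ whenever $\gamma_i<\mu<\nu$. As $\cf(\eta)>\cf(\nu)$, there is some $\gamma<\nu$ such that $\gamma_i\le\gamma$ for cofinally many $i$. Suppose that $\mu>\gamma$ is good for $Q$ and $y\in P(Q\dn\mu)$. Then $y$ is coded by $x_i\cap\mu$ for one of these $i$, and so $y\in P(N_{\varepsilon(i)}\dn\mu)$.
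\end{proof}

\begin{lemma}\label{limit}
Suppose that $\cf(\kappa)>\omega$ and that $E\subseteq\kappa$ is an unbounded set of limit cardinals of $K$ above $\aleph_2$. Suppose that $Q_\mu\in\cL_\mu$ for $\mu\in E$, and that $Q_\nu\dn\mu=Q_\mu$ for all $\mu<\nu$ in $E$. Then there is a function $q\in K$ such that $q(\mu)=Q_\mu$ for all $\mu\in E$.
\end{lemma}

\begin{proof}
We form a limit $Q$ of the $Q_\mu$ and show that $Q\in K$.

Suppose first that the $Q_\mu$ are ordinary. They have the same $n$. The inverses of the collapses form a commuting system of near $n$-embeddings $Q_\mu\to Q_\nu$, which preserve the standard parameters and their solidity witnesses. Since $\cf(\kappa)>\omega$, the direct limit $Q$ is well founded. The limit map $\sigma_\mu\colon Q_\mu\to Q$ is the identity on $K|\mu$, and its range is $\Hull^Q_{n+1}(\mu\cup p)$, where $p$ is the common image of the standard parameters. The images of the solidity witnesses show that $p$ is solid. Hence $Q$ agrees with $K$ below $\kappa$ and is sound above $\kappa$ at degree $n$. Every countable elementary substructure of $Q$ is contained in the range of some $\sigma_\mu$, and is therefore $n$-iterable.

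Otherwise all the $Q_\mu$ are exceptional, and we let $n=0$. The union of their squashes has the form $(K|\kappa,F)$, where $F$ is an extender with some critical point $\theta$. The ultrapower by $F$ is the direct limit of the ultrapowers by the $F\rest\mu$, so it is well founded and agrees with $K$ below $\kappa$. The image of $\theta$ is above $\kappa$, since otherwise the extenders $F\rest\mu$ would witness that $\theta$ is Shelah, and hence Woodin, in $K$. The initial segment condition is inherited from the $Q_\mu$. Thus $(K|\kappa,F)$ is the squash of a type III premouse $Q$, which is sound above $\kappa$ at degree $0$. Consider a countable elementary substructure, which we may assume contains $\min(E)$, and let $\mu$ be the supremum of its ordinals. Its inclusion into $(K|\mu,F\rest\mu)$ is cofinal and $\Sigma_0$-elementary, hence $\Sigma_1$-elementary. The target is the squash of a level of $K$ by Lemma~\ref{condense}(1). So again the countable elementary substructures of $Q$ are $n$-iterable.

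In both cases, it follows that no active initial segment of $Q$, including $Q$ itself, has a Woodin cardinal. If $Q$ has no active initial segment of height above $\kappa$, then $Q\in L[K|\kappa]\subseteq K$. If it has one, then no $\delta\le\kappa$ is Woodin in $Q$, because $\delta$ would also be Woodin in that segment. Then $Q$ is $n$-iterable by Fact~\ref{reflect}, and $Q\in K$ by Fact~\ref{stack}.

Now let $q(\mu)$ be the transitive collapse of $\Hull^Q_{n+1}(\mu\cup p)$ in the first case, and the premouse with squash $(K|\mu,F\rest\mu)$ in the second.
\end{proof}

\section{The Necessity of a Woodin Cardinal}\label{lower-sec}

In this section $\kappa$ is a singular $\lambda$-strong limit of cofinality $\lambda>\omega$. We say that a generic extension $W$ \emph{adds no bounded sequences} if it satisfies $D(\lambda,\nu)$ for all $\nu<\kappa$. Such an extension has no new subsets of $\lambda$. So it preserves the regularity of $\lambda$, the cardinals up to $\lambda^+$, and the stationary subsets of a club in $\kappa$ of order type $\lambda$. In particular it has the same $\aleph_2$. Regular cardinals in $(\lambda,\kappa)$ may be collapsed, but their cofinalities stay above $\lambda$. The notation $\mu^+$ always refers to $V$.

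\subsection{A Bounding Theorem}

\begin{theorem}\label{bounding}
Suppose that there is no inner model with a Woodin cardinal. Then there is a club $C\subseteq\kappa$ of order type $\lambda$, consisting of singular cardinals, with the following property. If $W$ adds no bounded sequences, then for every $h\in\prod_{\mu\in C}\mu^+$ in $W$ there is some $g\in\prod_{\mu\in C}\mu^+$ in $V$ such that $h<^*g$.
\end{theorem}

The club comes from the following lemma, which takes place in $V$.

\begin{lemma}\label{scales}
Suppose that there is no inner model with a Woodin cardinal. There is a club $C\subseteq\kappa$ of order type $\lambda$, consisting of singular cardinals, with the following property. If $\nu\in\acc(C)$ and $N_\mu\in\cL_\mu$ for $\mu\in C\cap\nu$, then there is some $N\in\cL_\nu$ such that $N_\mu\lhd N\dn\mu$ for all sufficiently large $\mu\in C\cap\nu$.
\end{lemma}

\begin{proof}
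Start with a club $C_0\subseteq\kappa$ of order type $\lambda$ that consists of singular cardinals above $2^\lambda$. For $\mu\in C_0\cup\{\kappa\}$, the order type of $\cL_\mu$ is $\mu^+$ by Fact~\ref{core}, and we identify $\cL_\mu$ with $\mu^+$.

Let $\nu\in\acc(C_0)\cup\{\kappa\}$. For $N\in\cL_\nu$, define $f_N\in\prod_{\mu\in C_0\cap\nu}\mu^+$ by $f_N(\mu)=N\dn\mu$ if $\mu$ is good for $N$, and $f_N(\mu)=0$ otherwise. By Lemma~\ref{condense}(3), these functions form a $<^*$-increasing sequence of length $\nu^+$. Fact~\ref{eub} gives an exact upper bound $g_\nu$, and we may assume that $0<g_\nu(\mu)\le\mu^+$ for all $\mu$. Let
\[
A_\nu=\{\mu\in C_0\cap\nu\mid g_\nu(\mu)<\mu^+\}.
\]
By exactness, it suffices to find a club $C\subseteq C_0$ such that $A_\nu\cap C$ is bounded in $\nu$ for every $\nu\in\acc(C)$.

\medskip
\noindent\textbf{Claim:} $A_\kappa$ is nonstationary.

\smallskip
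Suppose otherwise. For $\mu\in A_\kappa$ we have $\cf(g_\kappa(\mu))<\mu$, because $\mu$ is singular. By Fodor's lemma there are a stationary $A\subseteq A_\kappa$, a cardinal $\tau<\kappa$, and cofinal sets $c_\mu\subseteq g_\kappa(\mu)$ of size at most $\tau$ for $\mu\in A$. Since $\tau^\lambda<\kappa$, exactness gives a single $N\in\cL_\kappa$ such that $f<^*f_N\rest A$ for every $f\in\prod_{\mu\in A}c_\mu$. But $f_N<^*g_\kappa$, so some $f$ in this product is eventually at least $f_N$. This proves the claim.

\medskip
For $\mu\in C_0$ let
\[
g(\mu)=\sup\{g_\nu(\mu)\mid\nu\in\acc(C_0)\text{ and }\mu\in A_\nu\}.
\]
Then $g(\mu)<\mu^+$, since $\lambda<\mu$. Let $C\subseteq C_0$ be a club disjoint from $A_\kappa$. By exactness there is some $N\in\cL_\kappa$ with $g\rest C<^*f_N\rest C$. After removing an initial segment of $C$, we may assume that every $\mu\in C$ is good for $N$ and satisfies $g(\mu)<f_N(\mu)$.

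Let $\nu\in\acc(C)$. By Lemma~\ref{condense}(1), $f_N$ agrees with $f_{N\dn\nu}$ on $C\cap\nu$. Hence for all sufficiently large $\mu\in C\cap\nu$ we have
\[
g(\mu)<f_{N\dn\nu}(\mu)<g_\nu(\mu).
\]
By the definition of $g$, these $\mu$ are not in $A_\nu$.
\end{proof}

Now we prove Theorem~\ref{bounding}.

\begin{proof}
Let $C$ be given by Lemma~\ref{scales}, and continue to identify $\cL_\mu$ with $\mu^+$. We work in $W$, which has the same core model as $V$. Since $W$ adds no bounded sequences, any $\lambda$ many members of $\cL_\mu$ have a strict upper bound in $\cL_\mu$. For the same reason, the conclusion of Lemma~\ref{scales} holds for all sequences $\langle N_\mu\mid\mu\in C\cap\nu\rangle$ in $W$.

By recursion on $\varepsilon<\lambda$, we choose $N^\varepsilon_\nu\in\cL_\nu$ for all $\nu\in C$. Let $N^0_\nu=h(\nu)$. For $\varepsilon>0$ we require the following:
\begin{enumerate}[(i)]
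\item $N^\zeta_\nu\lhd N^\varepsilon_\nu$ for all $\zeta<\varepsilon$.
\item $N^\zeta_{\nu'}\dn\nu\lhd N^\varepsilon_\nu$ whenever $\zeta<\varepsilon$, $\nu<\nu'\in C$, and $\nu$ is good for $N^\zeta_{\nu'}$.
\item If $\varepsilon=\zeta+1$ and $\nu\in\acc(C)$, then $N^\zeta_\mu\lhd N^\varepsilon_\nu\dn\mu$ for all sufficiently large $\mu\in C\cap\nu$.
\end{enumerate}
Conditions (i) and (ii) ask for an upper bound on at most $\lambda$ many levels. Condition (iii) can be met by Lemma~\ref{scales}, and by Lemma~\ref{condense}(3) it persists when $N^\varepsilon_\nu$ is increased. So the recursion can be carried out. Let $Q_\nu$ be the supremum of $\langle N^\varepsilon_\nu\mid\varepsilon<\lambda\rangle$ in $\cL_\nu$.

\medskip
\noindent\textbf{Claim:} If $\nu\in\acc(C)$, then $Q_\nu\dn\mu=Q_\mu$ for all sufficiently large $\mu\in C\cap\nu$.

\smallskip
Note that $\cf(\nu)<\lambda$, because $C$ has order type $\lambda$. By (iii) and Lemma~\ref{condense}(3), for each $\zeta<\lambda$ there is some $\gamma_\zeta<\nu$ such that
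\[
N^\zeta_\mu\lhd N^{\zeta+1}_\nu\dn\mu\lhd Q_\nu\dn\mu\qquad\text{for all }\mu\in C\cap(\gamma_\zeta,\nu).
\]
A single $\gamma<\nu$ bounds $\gamma_\zeta$ for cofinally many $\zeta$. Hence $Q_\mu\unlhd Q_\nu\dn\mu$ for all $\mu\in C\cap(\gamma,\nu)$.

For the other direction, (ii) shows that $N^\varepsilon_\nu\dn\mu\lhd N^{\varepsilon+1}_\mu\lhd Q_\mu$ whenever $\mu\in C\cap\nu$ is good for $N^\varepsilon_\nu$. By Lemma~\ref{continuity}, we get $P(Q_\nu\dn\mu)\subseteq P(Q_\mu)$ for all sufficiently large $\mu\in C\cap\nu$. For these $\mu$ we have $Q_\nu\dn\mu\unlhd Q_\mu$. This proves the claim.

\medskip
By Fodor's lemma there is some $\gamma<\kappa$ such that, for unboundedly many $\nu\in C$, we have $Q_\nu\dn\mu=Q_\mu$ for all $\mu\in C\cap(\gamma,\nu)$. Let $E=C\cap(\gamma,\kappa)$. Given $\mu<\mu'$ in $E$, take such a $\nu$ above $\mu'$. Then
\[
Q_{\mu'}\dn\mu=(Q_\nu\dn\mu')\dn\mu=Q_\nu\dn\mu=Q_\mu.
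\]
Since $\kappa$ has cofinality $\lambda>\omega$ in $W$, Lemma~\ref{limit} applies in $W$. It gives a function $q\in K\subseteq V$ with $q(\mu)=Q_\mu$ for all $\mu\in E$. As $h(\mu)\lhd Q_\mu$, we can take $g$ to be $q$ on $E$ and $0$ on $C\setminus E$.
\end{proof}

\subsection{Silver's Argument and the Equiconsistency}

The remaining ingredient is a form of the counting argument from \cite{Silver}. It does not involve the core model.

\begin{lemma}\label{silver}
Let $C\subseteq\kappa$ be a club of order type $\lambda$, and let $S\subseteq C$ be a stationary set of infinite cardinals $\mu$ with $\mu^\lambda=\mu^+$. Suppose that $W$ adds no bounded sequences and does not satisfy $D(\lambda,\kappa)$. Then there is some $h\in\prod_{\mu\in S}\mu^+$ in $W$ such that for every $g\in\prod_{\mu\in S}\mu^+$ in $V$, the set $\{\mu\in S\mid h(\mu)\le g(\mu)\}$ is nonstationary.
\end{lemma}

\begin{proof}
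In $V$, enumerate the partial functions from $\lambda$ to $\mu$ as $\langle y^\mu_\xi\mid\xi<\mu^+\rangle$ for each $\mu\in S$. Let $x\colon\lambda\to\kappa$ be in $W\setminus V$. Each $x\cap(\lambda\times\mu)$ is in $V$, so it equals $y^\mu_{h(\mu)}$ for some $h(\mu)<\mu^+$.

Suppose that $g\in V$ and that $h\le g$ on a stationary set. In $V$, choose injections $e_\mu\colon g(\mu)+1\to\mu$. By Fodor's lemma, the function $\mu\mapsto e_\mu(h(\mu))$ is defined and bounded below $\kappa$ on a stationary set $T$. Its restriction to $T$ is in $V$, and therefore $h\rest T\in V$. But then $x=\bigcup_{\mu\in T}y^\mu_{h(\mu)}\in V$, a contradiction.
\end{proof}

Now we prove part (2) of the Main Theorem.

\begin{proof}
By Corollary~\ref{necessary}, we may assume that $\lambda=\cf(\kappa)$ and that $\kappa$ is a $\lambda$-strong limit. The witness gives a generic extension $W$ that adds no bounded sequences and does not satisfy $D(\lambda,\kappa)$. Suppose that there is no inner model with a Woodin cardinal, and let $C$ be given by Theorem~\ref{bounding}.

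Club many $\mu\in C$ are $\lambda$-strong limits of cofinality less than $\lambda$, and these satisfy $\mu^\lambda=\mu^{\cf(\mu)}$ by \cite[Theorem 5.20]{Jech}. Hence $S=\{\mu\in C\mid\mu^\lambda=\mu^+\}$ is stationary. The function $h$ from Lemma~\ref{silver}, extended by $0$ to all of $C$, contradicts Theorem~\ref{bounding}.
\end{proof}

\begin{corollary}\label{equicon}
The following are equiconsistent over $\ZFC$:
\begin{enumerate}
\item There is a Woodin cardinal.
\item $\GCH$ holds, and some forcing adds a subset of $\aleph_{\omega_1}$ without adding a bounded subset of $\aleph_{\omega_1}$.
\item $\GCH$ holds, and there is an $(\omega_1,\aleph_{\omega_1})$-witness.
\item $\SCH$ holds, and there is a $(\lambda,\kappa)$-witness for some $\lambda$ and some singular $\kappa$ of uncountable cofinality.
\end{enumerate}
\end{corollary}

\begin{proof}
If (1) is consistent, then it is consistent with $\GCH$ \cite{MS}. In that case (2) follows from Theorem~\ref{realize} for the basic pair $(\omega_1,\aleph_{\omega_1})$. A forcing as in (2) yields a witness for (3), since a subset of $\aleph_{\omega_1}$ is determined by an $\omega_1$-sequence of bounded subsets, of which there are $\aleph_{\omega_1}$. Clearly (3) implies (4). In (4) we have $2^{\cf(\kappa)}<\kappa$ by Corollary~\ref{necessary}, so $\SCH$ gives $\mu^{\cf(\mu)}=\mu^+$ for club many $\mu<\kappa$. Hence there is an inner model with a Woodin cardinal.
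\end{proof}

\begin{remark}\label{collapse}
Every extension as in Lemma~\ref{silver} collapses $\kappa^+$. To see this, choose injections $e_\mu\colon h(\mu)\to\mu$ in $W$. Each $z\in({}^\lambda\kappa)^V$ has an index function $h_z\in V$, defined as $h$ was defined from $x$, and $h_z<h$ on a stationary set. By Fodor's lemma, $z$ is determined by a bounded restriction of $\mu\mapsto e_\mu(h_z(\mu))$ to a stationary set. There are only $\kappa$ many such restrictions. To our knowledge, this observation for extensions without new bounded subsets of $\kappa$ goes back to M.~C.~Stanley \cite{Stanley}. When $\kappa$ remains a cardinal, it already contradicts the conclusion of Fact~\ref{core}. Theorem~\ref{bounding} is needed for the witnesses that collapse $\kappa$.
\end{remark}

\section{The Role of Cardinal Arithmetic}\label{sch-sec}

When $\SCH$ fails below $\kappa$, there can be much tamer witnesses, and they require much less than a Woodin cardinal. Recall that $\kappa$ is \emph{$H(\chi)$-hypermeasurable} if it is the critical point of an elementary embedding $j\colon V\to M$ with $M$ transitive, $j(\kappa)>\chi$ and $H(\chi)\subseteq M$.

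\begin{theorem}\label{tame}
Assume $\GCH$. Let $\kappa$ be $H(\kappa^{+3})$-hypermeasurable and let $\lambda<\kappa$ be regular and uncountable. Then in some generic extension, $\kappa$ is a strong limit of cofinality $\lambda$ and there is a $(\lambda,\kappa)$-witness that preserves all cofinalities, adds no bounded subsets of $\kappa$, and adds no sequences of ordinals of length less than $\lambda$.
\end{theorem}

\begin{proof}
By a theorem of Honzik \cite{Honzik}, there is a cofinality-preserving generic extension $V_0$ in which $2^\kappa=\kappa^+$, and such that $\kappa$ is still $H(\kappa^{+3})$-hypermeasurable after forcing with $\Add(\kappa,\kappa^{++})$ over $V_0$. After this forcing $2^\kappa=\kappa^{++}$, so $\kappa$ is $(\kappa+2)$-strong and has Mitchell order greater than $\lambda$. Next use Magidor's forcing \cite{Magidor} to give $\kappa$ cofinality $\lambda$. This forcing has the $\kappa^+$-chain condition, preserves cardinals and the regularity of $\lambda$, and keeps $\kappa$ a strong limit. We obtain a $\kappa^+$-c.c.\ extension $W$ of $V_0$ in which $2^\kappa\ge\kappa^{++}$.

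In $W$, let $A\subseteq\kappa$ code all bounded subsets of $\kappa$ together with a cofinal $\lambda$-sequence in $\kappa$. Let $V_1=V_0[A]$. This is an extension of $V_0$ by a $\kappa^+$-c.c.\ complete Boolean algebra that is completely generated by $\kappa$ many elements. Such an algebra has size at most $\kappa^\kappa=\kappa^+$. Counting names, we find that $2^\kappa=\kappa^+$ in $V_1$.

Thus $W$ is a $\kappa^+$-c.c.\ extension of $V_1$ with new subsets of $\kappa$ and no new bounded subsets of $\kappa$. Over $V_1$, it therefore satisfies $D(\lambda,\nu)$ for all $\nu<\kappa$ but not $D(\lambda,\kappa)$. It preserves cofinalities because $\kappa$ is already singular in $V_1$.

Finally, let $s\in W$ be a sequence of ordinals of length less than $\lambda$. By the chain condition, the range of $s$ is contained in a set of size $\kappa$ in $V_1$. So we may assume that $s$ maps into $\kappa$. Then $s$ is bounded in $\kappa$, and $s\in V_1$. The required witness in $V_1$ is the quotient algebra below a condition that forces all of these statements.
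\end{proof}

If the hypothesis of Theorem~\ref{tame} is consistent, then it is consistent with the absence of inner models with a Woodin cardinal. Indeed, such an inner model yields transitive set models of the hypothesis, and we can take one of least height. So the arithmetic assumption in part (2) of the Main Theorem cannot be removed.

\section{Further Directions}

Corollary~\ref{equicon} gives the exact strength of a single first failure. We have not determined the strength of the global statement.

\begin{problem}
Suppose that the conditions in part (1) of the Main Theorem are sufficient for all $\lambda$ and $\kappa$. Must there be an inner model with a proper class of Woodin cardinals?
\end{problem}

Theorem~\ref{realize} controls sequences of length less than $\lambda$ only up to a bound $\theta$ chosen in advance, whereas the witness in Theorem~\ref{tame} adds no such sequences at all.

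\begin{problem}
Does $\GCH$ together with some large cardinal axiom imply that there is an $\omega$-distributive $(\omega_1,\aleph_{\omega_1})$-witness?
\end{problem}

\begin{problem}
Is there an analog of Theorem~\ref{complete} for the three-parameter distributive laws?
\end{problem}

\end{document}
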